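\documentclass[12pt, a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ran}{\mathbb{R}_{\mathrm{an}}}
\newcommand{\Rae}{\mathbb{R}_{\mathrm{an,exp}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}

\begin{document}

\title{Sharp Poisson approximation and a general limit theorem for
$U$-max-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
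\maketitle

\begin{abstract}
A $U$-max-statistic is the largest value of a symmetric kernel over all
$k$-subsets of a random sample. Lao and Mayer bounded the error of the
Poisson approximation to its distribution function. We find the exact order
of this error, and with it a necessary and sufficient condition for the
Poisson limit. We then give an approximation that needs no condition at all.
It leads to a limit law for every kernel and every distribution definable in
the o-minimal structure $\Rae$, provided the kernel has no atom at its upper
endpoint. An affine normalization is possible if and only if a single value
of the kernel lies in a classical max-domain of attraction. In particular,
the diameter of a uniform sample from any semialgebraic body has a
non-degenerate limit law.
\end{abstract}

\section{Introduction}

Let $\xi_1,\xi_2,\dots$ be i.i.d.\ elements of a measurable space
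$\mathcal S$ with distribution $\mu$, and let $h\colon\mathcal S^k\to\R$ be
symmetric and measurable. Replacing the average in Hoeffding's $U$-statistic
by a maximum gives the $U$-max-statistic
\[
  H_n=\max_{1\le i_1<\dots<i_k\le n}h(\xi_{i_1},\dots,\xi_{i_k})
\]
of Lao and Mayer \cite{LM}. The diameter of a sample and the largest
perimeter or volume spanned by $k$ of its points are of this form.

Call a $k$-subset of the sample an exceedance if its kernel value is larger
than $z$, and let $\lambda$ be the expected number of exceedances. The main
theorem of \cite{LM}, which rests on \cite{BHJ}, bounds the difference between
$\P\{H_n\le z\}$ and $e^{-\lambda}$ in terms of the expected number of
overlapping pairs of exceedances. If that number tends to zero, one recovers
the limit theorem of Silverman and Brown \cite{SB}. Many later limit laws were
obtained in this way, see \cite{HJ,KN,NS,Sim}, and \cite{DST} contains a
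version for point processes. Two questions remain. How large is the error
really? And is there a limit law when it does not vanish? The second
situation already occurs for the diameter of a uniform sample in an ellipse,
and it has been handled by arguments adapted to the geometry at hand
\cite{ANR,DFS,Sch}.

Section~\ref{se:poisson} answers the first question. We replace the overlap
term of \cite{LM} by a truncated one, $\delta$, and show that
$\log\P\{H_n\le z\}+\lambda$ is bounded above and below by multiples of
$\lambda\delta$, up to an unavoidable term of order $\lambda^2/n$. This holds
for all kernels and for $\lambda$ up to a constant times $n$.

For the second question, Section~\ref{se:clusters} shows that Poisson
approximation becomes valid for \emph{every} kernel after conditioning on a
bounded number of sample points. Hence $\P\{H_n\le z\}$ is uniformly close to
an explicit integral of bounded dimension. In Section~\ref{se:limit} we show
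that this integral cannot oscillate if $h$ and $\mu$ are definable in $\Rae$,
which is the case when they are given by formulas involving algebraic
operations, $\exp$ and $\log$. The result, Theorem~\ref{th:limit}, is a limit
law without any assumption on overlaps, on the set of maximizers of $h$ or on
its Hessians. Without definability it is false. The limit is obtained as a
limit of explicit integrals, and we do not claim a closed form for it or for
the normalization. Section~\ref{se:geometry} treats interpoint distances and
perimeters.

Throughout, $c$ and $C$ are positive constants that may change from line to
line, and $\xi_A=(\xi_i)_{i\in A}$.

\section{Poisson approximation for $U$-max-statistics}\label{se:poisson}

Let $n\ge k\ge2$, let $B=\{h(\xi_1,\dots,\xi_k)>z\}$ and suppose that
$p=\P(B)>0$. Put
\begin{gather*}
  \lambda=\binom nk p,\qquad b=p\left[\binom nk-\binom{n-k}k\right],\\
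  p_r(x_1,\dots,x_r)=\P\{h(x_1,\dots,x_r,\xi_{r+1},\dots,\xi_k)>z\},\\
  D=\sum_{\emptyset\ne A\subsetneq\{1,\dots,k\}}\binom{n-k}{k-|A|}p_{|A|}(\xi_A),
  \qquad \delta=\E\big(\min\{1,D\}\mid B\big).
\end{gather*}
Thus $D$ is the conditional expectation, given $\xi_1,\dots,\xi_k$, of the
number of other exceedances that use one of these points. In this notation,
\cite[Th.~2.1]{LM} reads
\begin{equation}\label{eq:LM}
  |\P\{H_n\le z\}-e^{-\lambda}|\le(1-e^{-\lambda})\big(b+\E(D\mid B)\big).
\end{equation}
Truncation of large degrees has been used in related counting problems. It
gives a necessary and sufficient condition for Poisson convergence of
Bernoulli quadratic forms in \cite{BMM}, and a sufficient one for
monochromatic hyperedges in \cite{XB}. The next result shows that it gives
the true error for every degree $k$.

\begin{theorem}\label{th:sharp}
\textup{(a)} For all $n\ge k$,
\[
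  -(1-e^{-\lambda})\,b\le\P\{H_n\le z\}-e^{-\lambda}\le(1-e^{-\lambda})\,\delta .
\]
\textup{(b)} There is $c_k>0$, depending only on $k$, such that for
$n\ge128k^2$ and $\lambda\le n/(8k^2)$,
\begin{equation}\label{eq:sharp}
  c_k\lambda\delta-18k^2\frac{\lambda^2}{n}
  \le\log\P\{H_n\le z\}+\lambda\le2\lambda\delta .
\end{equation}
\end{theorem}

Part (a) implies (\ref{eq:LM}) and comes from the usual Stein--Chen argument
\cite{BHJ}. The essential point is the lower bound in (b). Together they give
the following criterion, in which $h$ and $\mu$ may depend on $n$.

\begin{corollary}\label{co:iff}
Let $\lambda_n$ and $\delta_n$ belong to thresholds $z_n$, and suppose that
$\lambda_n\to\lambda_\infty\in(0,\infty)$. Then, for large $n$,
\[
  c\,\delta_n-C/n\le\P\{H_n\le z_n\}-e^{-\lambda_n}\le\delta_n .
\]
In particular, $\P\{H_n\le z_n\}\to e^{-\lambda_\infty}$ if and only if
$\delta_n\to0$.
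\end{corollary}

\begin{remark}
The gain can be large. Let $\mu$ be uniform on $[0,1]$, $z=-n^{-2}$ and
$h(x,y)=-\min\{|x-y|,x^{4/5},y^{4/5}\}$. Then $\lambda\to1$. Given $B$, we have
$D\ge n-2$ with probability of order $n^{-1/2}$, and $D=O(1/n)$ otherwise. So
the right side of (\ref{eq:LM}) tends to infinity and the Silverman--Brown
condition fails, while the error is of exact order $n^{-1/2}$.
\end{remark}

\begin{remark}
Neither the term $\lambda^2/n$ nor the restriction $\lambda=O(n)$ can be
removed. For $h(x,y)=\Ind\{x=y\}$ and $\mu$ uniform on $m$ points,
$\P\{H_n\le0\}=\prod_{i<n}(1-i/m)$. The middle term of (\ref{eq:sharp}) is
then at most $-c\lambda^2/n$, and it is $-\infty$ for $m=n-1$, where
$\lambda=n/2$.
\end{remark}

The following lemma combines the induction behind the Lov\'asz local lemma
with the Boppana--Spencer proof of Janson's inequality, see
\cite[Ch.~5 and 8]{AS}.

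\begin{lemma}\label{le:local}
Let $(B_\alpha)$ be a finite family of events, where $B_\alpha$ is determined
by $\xi_{I_\alpha}$ and $1\le|I_\alpha|\le k$. Suppose that
$\sum_{\alpha:\,i\in I_\alpha}\P(B_\alpha)\le u\le1/(4k)$ for every $i$. Let
$\cC$ be the event that no member of a given subfamily occurs. For $|I|\le k$,
define $\cC_I$ in the same way after deleting the members with
$I_\alpha\cap I\ne\emptyset$.
\begin{enumerate}
\item[\textup{(i)}] $\P(\cC)>0$, and $\P(G\mid\cC)\le(1+4ku)\P(G\mid\cC_I)$ for
every event $G$. If $G$ is determined by $\xi_I$, then
$\P(G\mid\cC)\le(1+4ku)\P(G)\le2\P(G)$.
\item[\textup{(ii)}] If the probabilities of some members sum to $d$, then,
given $\cC$, none of them occurs with probability at least $e^{-(1+8ku)d}$.
\item[\textup{(iii)}] Let $D_\alpha=\sum\P(B_\beta\mid\xi_{I_\alpha})$, summed
over $\beta\ne\alpha$ with $I_\beta\cap I_\alpha\ne\emptyset$. Then
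\[
  \P\{\text{no $B_\alpha$ occurs}\}\le
  \exp\Big\{-\sum_\alpha\E\big(\Ind_{B_\alpha}(1-2D_\alpha)_+\big)\Big\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) by induction on the size of the subfamily. If $\cC_I\ne\cC$, the
induction hypothesis applies to $\cC_I$ and gives
\[
  \P(\cC\mid\cC_I)\ge1-\sum_{\alpha:\,I_\alpha\cap I\ne\emptyset}
  \P(B_\alpha\mid\cC_I)\ge1-2ku\ge(1+4ku)^{-1}.
\]
Since $\cC\subset\cC_I$ and $\cC_I$ is independent of $\xi_I$, (i) follows.

For (ii), exclude the events one at a time. By (i), the conditional
probability of $B_\beta$ at its turn is at most
$(1+4ku)\P(B_\beta)\le2u\le1/2$. Now use $-\log(1-x)\le x+x^2$ for $x\le1/2$
and $(1+4ku)(1+2u)\le1+8ku$.

For (iii), order the family and fix $\alpha$. Let $\cC$ exclude the
predecessors of $\alpha$ and put $I=I_\alpha$. Then
\[
  \P(B_\alpha\mid\cC)\ge\P(B_\alpha\cap\cC\mid\cC_I)
  =\E\big(\Ind_{B_\alpha}\P(\cC\mid\cC_I,\xi_I)\big).
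\]
For fixed $\xi_I$, (i) gives
$\P(B_\beta\mid\cC_I,\xi_I)\le2\P(B_\beta\mid\xi_I)$. Hence
$\P(\cC\mid\cC_I,\xi_I)\ge(1-2D_\alpha)_+$, and we multiply over $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
(a) The numbers $f(j)=\int_0^1t^{j-1}e^{-\lambda t}dt$, $j\ge1$, decrease, lie
in $[0,(1-e^{-\lambda})/\lambda]$, and satisfy
$\lambda f(j+1)-jf(j)=\Ind\{j=0\}-e^{-\lambda}$ for $j\ge0$, with $f(0)=0$. Let
$W$ count all exceedances and $W'$ those among $\xi_{k+1},\dots,\xi_n$. As
$W'$ is independent of $B$,
\[
  \P\{W=0\}-e^{-\lambda}
  =\lambda\E\big(f(W'+1)-f(W)\mid B\big)-\lambda\E\big(f(W'+1)-f(W+1)\big).
\]
Both integrands lie in $[0,(1-e^{-\lambda})/\lambda]$. They vanish except on
events of probability $\P\{W>W'+1\mid B\}\le\delta$ and $\P\{W>W'\}\le b$
respectively.

(b) Apply Lemma~\ref{le:local} to the events $\{h(\xi_I)>z\}$, $|I|=k$, with
$u=k\lambda/n\le1/(8k)$. The upper bound follows from (iii), because
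$(1-2D)_+\ge1-2\min\{1,D\}$.

For the lower bound, put
$\delta_r=\E(\min\{1,n^{k-r}p_r(\xi_1,\dots,\xi_r)\}\mid B)$ and fix
$r\in\{1,\dots,k-1\}$ with $\delta_r\ge2^{-k}\delta$. We group the $k$-sets by
their $r$ largest indices. For an $r$-set $A$, let $G_A$ be the event that
some exceedance has $A$ as its $r$ largest indices, and put
\[
  m_A=\min A-1,\qquad d_A=\binom{m_A}{k-r}p_r(\xi_A).
\]
Then $\sum_A\E d_A=\lambda$ and $\E d_A\le u$. Order the sets $A$, fix one of
them, and let $\cC$ be the event that no earlier $G_{A'}$ occurs. We claim
that
\begin{equation}\label{eq:gain}
  \P(G_A\mid\cC_A,\xi_A)\le(1+8ku)d_A
  -\tfrac18\Ind\{m_A\ge n/2\}\,d_A\min\{1,d_A\}.
\end{equation}
For $m_A<n/2$ this follows from (i) and the union bound. For $d_A>2$ the right
side is at least $1$. In the remaining case, freeze $\xi_A$. Add the events
$\{h(\xi_{A\cup I})>z\}$, for $(k-r)$-sets $I\subset\{1,\dots,m_A\}$, to the
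family that defines $\cC_A$. The new family satisfies the hypothesis of the
lemma with $u'=u+2kd_A/n\le1/(4k)$. By (ii), and since $1-e^{-d}\le d-d^2/4$
on $[0,2]$, the left side of (\ref{eq:gain}) is at most
\[
  1-e^{-d_A}+8ku'd_A\le(1+8ku)d_A-\Big(\frac14-\frac{16k^2}n\Big)d_A^2 .
\]
This proves the claim.

Let $x_A=\P(G_A\mid\cC)$. By (i), $x_A\le2\E d_A\le2u\le1/2$, so that
$-\log(1-x_A)\le x_A+4u\E d_A$. Again by (i), $x_A$ is at most $1+4ku$ times
the expectation of (\ref{eq:gain}), and $(1+4ku)(1+8ku)\le1+16ku$. Summation
over $A$ gives
\[
  -\log\P\{H_n\le z\}\le\lambda+(16k+4)u\lambda
  -\frac18\sum_{A:\,m_A\ge n/2}\E\big(d_A\min\{1,d_A\}\big).
\]
The last sum has at least $cn^r$ terms, each at least $cn^{k-r}p\,\delta_r$,
where $c$ depends only on $k$. Finally $(16k+4)u\lambda\le18k^2\lambda^2/n$.
\end{proof}

\section{Approximation in the presence of clusters}\label{se:clusters}

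If $\delta$ does not vanish, $e^{-\lambda}$ has to be replaced. For quadratic
forms in Bernoulli variables with bounded mean, Bhattacharya, Mukherjee and
Mukherjee \cite{BMM} describe the possible limits by sorting the vertices
according to their degrees. We extend this idea to all $k\ge1$, without any
bound on $\lambda$. For $k\ge3$ a cluster may be attached to several points
jointly, so we have to sort sets of points.

Let $\eta$ be a Poisson process with intensity $n\mu$, where $n>0$ is real,
and let $q(n,z)$ be the probability that $\eta$ contains no exceedance. A
\emph{configuration} is a finite unordered family of points of $\mathcal S$;
repeated values count as different points. We write
\[
  \int F(A)\,dA=\sum_{j\ge0}\frac{n^j}{j!}\int F(x_1,\dots,x_j)\,\mu^j(dx).
\]
Mecke's formula \cite[Ch.~4]{LP} states that
$\E\sum_{A\subset\eta}F(A,\eta\setminus A)=\int\E F(A,\eta)\,dA$ for $F\ge0$.
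A \emph{system} $\cE$ is a measurable collection of configurations of at most
$k$ points. Its mass and its degrees are
\[
  m(\cE)=\int\Ind\{A\in\cE\}\,dA,\qquad
  \deg_\cE(A)=\int\Ind\{B\ne\emptyset,\ A\cup B\in\cE\}\,dB .
\]
Note that $\int\deg_\cE(A)\,dA\le2^km(\cE)$. A configuration is $\cE$-free if
it contains no member of $\cE$, and $Q(\cE)$ is the probability that $\eta$ is
$\cE$-free. By $\deg^*_\cE$ we mean any measurable function with
$\deg_\cE\le\deg^*_\cE\le2\deg_\cE$. This freedom is needed only in
Section~\ref{se:limit}.

Fix $\theta\in(0,1)$. We first remove large degrees. Let $K_k=1$ and let
$\cE_k$ consist of the $k$-point configurations with $h>z$. For
$r=k-1,\dots,0$ put $K_r=2^k(1+2K_{r+1})\theta^{-k-1}$, and call an $r$-point
configuration $A$ \emph{heavy} if $\deg^*_{\cE_{r+1}}(A)>2K_r$. Let $\cE_r$
consist of these heavy configurations and of the members of $\cE_{r+1}$ that
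contain none of them. If the empty configuration is heavy, put $\Phi=0$ and
stop. Otherwise $m(\cE_0)\le2K_0$.

Next we add the likely intersections of members. Let $\cF_k=\cE_0$ and
$M_k=2K_0$. For $r=k-1,\dots,1$ put
\begin{gather*}
  \kappa_r=\theta8^{-k}/M_{r+1},\qquad M_r=M_{r+1}(1+2^{k+1}/\kappa_r),\\
  \cF_r=\cF_{r+1}\cup\{A:|A|=r,\ \deg^*_{\cF_{r+1}}(A)>\kappa_r\},
\end{gather*}
and let $\cF=\cF_1$. The \emph{core} of a configuration is the union of the
members of $\cF$ that it contains, and $V$ is \emph{closed} if it equals its
core. A non-empty configuration $B$ of further points \emph{extends} $V$ if
$A\cup B\in\cF$ for some $A\subset V$. Let $\cM(V)$ be the system of
inclusion-minimal extensions of $V$, and $\Lambda(V)=m(\cM(V))$. With
$J=kM_1/\theta$, define
\begin{equation}\label{eq:Phi}
  \Phi=\int\Ind\{V\text{ is closed and $\cE_0$-free},\ |V|\le J\}\,
  e^{-\Lambda(V)}\,dV .
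\end{equation}

\begin{theorem}\label{th:clusters}
For all $\mu$, $h$, $n>0$ and $z$,
\[
  0\le q(n,z)-\Phi\le(k+2)^2\theta .
\]
For integers $n\ge k$ we also have $|\P\{H_n\le z\}-q(n,z)|\le k/\sqrt n$.
\end{theorem}

\begin{remark}
The bound $J$ on the number of integration variables depends only on $k$ and
$\theta$, and is polynomial in $1/\theta$. If no configuration is heavy and
none is added, only $V=\emptyset$ contributes, and $\Phi=\exp\{-n^kp/k!\}$ is
the Poisson approximation.
\end{remark}

The first lemma is the Poisson form of the inequalities of Harris and Janson.

\begin{lemma}\label{le:janson}
Let $\cM$ be a system of non-empty configurations, and let $\Delta$ be the
expected number of ordered pairs of distinct intersecting members of $\cM$ in
$\eta$. Then $e^{-m(\cM)}\le Q(\cM)\le e^{-m(\cM)+2\Delta}$.
\end{lemma}

\begin{proof}
Take $\ell$ independent variables, each of which is a point with distribution
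$\mu$ with probability $n/\ell$ and is void otherwise. Apply
Lemma~\ref{le:local}(ii) and (iii) to the events that a given set of these
variables forms a member of $\cM$. Here $u=O(1/\ell)$, and we let
$\ell\to\infty$.
\end{proof}

\begin{lemma}\label{le:prune}
$0\le q(n,z)-Q(\cE_0)\le k(k+1)\theta$.
\end{lemma}

\begin{proof}
By downward induction, $\deg_{\cE_r}(A)\le2K_r$ whenever $|A|\ge r$. Indeed,
the passage from $\cE_{r+1}$ to $\cE_r$ does not increase these degrees, and it
reduces the degree of a heavy configuration to zero.

Every member of $\cE_{r+1}$ contains a member of $\cE_r$. So
$Q(\cE_{r+1})-Q(\cE_r)$ is the probability that $\eta$ is $\cE_{r+1}$-free and
contains a heavy $r$-point configuration. We show that this is at most
$(k+1)\theta$. Colour the points of $\eta$ independently, red with probability
$\theta$ and blue otherwise. The probability that $\eta$ contains a heavy
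configuration but no blue one is at most $k\theta$.

Now condition on the blue points, and suppose that they contain a heavy $A$.
Let $W$ count the non-empty red $B$ with $A\cup B\in\cE_{r+1}$. Then
$\E W\ge\theta^kK_r$. Disjoint pairs $(B,B')$ contribute $(\E W)^2$ to
$\E W^2$. Given $B$, there are fewer than $2^k$ choices for a non-empty
intersection $T=B\cap B'$. For each of them the expected number of $B'$ is at
most $1+\deg_{\cE_{r+1}}(A\cup T)\le1+2K_{r+1}$. Chebyshev's inequality gives
$\P\{W=0\}\le2^k(1+2K_{r+1})/\E W\le\theta$.
\end{proof}

Call an ordered pair of members of $\cF$ within a configuration \emph{bad} if
their intersection is neither empty nor a member of $\cF$. Let $\eta'$ be an
independent copy of $\eta$.

\begin{lemma}\label{le:bad}
We have $m(\cF)\le M_1$, and the expected number of bad pairs in
$\eta\cup\eta'$ is at most $k\theta$.
\end{lemma}

\begin{proof}
The configurations added in step $r$ have degree larger than $\kappa_r/2$, so
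their mass is at most $2^{k+1}m(\cF_{r+1})/\kappa_r$. Hence $m(\cF_r)\le M_r$.
If a bad pair has an intersection $T$ of size $r$, then both of its members
have more than $r$ points and so belong to $\cF_{r+1}$. Also
$\deg_{\cF_{r+1}}(T)\le\kappa_r$. A pair involves at most $2k$ points, so the
expected number of such pairs in $\eta\cup\eta'$ is at most
\[
  4^k\int\Ind\{|T|=r,\ T\notin\cF\}\deg_{\cF_{r+1}}(T)^2\,dT
  \le8^k\kappa_rM_{r+1}=\theta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:clusters}]
If the empty configuration is heavy, then $Q(\cE_0)=0$ and
Lemma~\ref{le:prune} gives the first assertion. Otherwise let $Y$ be the core
of $\eta$. A configuration $V\subset\eta$ equals $Y$ if and only if $V$ is
closed and $\eta\setminus V$ is $\cM(V)$-free. By Mecke's formula, $Y$ has the
density
\begin{equation}\label{eq:density}
  \Ind\{V\text{ is closed}\}\,Q(\cM(V))
\end{equation}
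with respect to $dV$. Since $\cE_0\subset\cF$, the process $\eta$ is
$\cE_0$-free exactly if $Y$ is. Let $\Delta(V)$ be the quantity $\Delta$ of
Lemma~\ref{le:janson} for $\cM(V)$. That lemma gives
$0\le Q(\cM(V))-e^{-\Lambda(V)}\le2\Delta(V)Q(\cM(V))$, and therefore
\[
  0\le Q(\cE_0)-\Phi\le\P\{|Y|>J\}+2\E\Delta(Y).
\]
As $\E|Y|\le kM_1$, the first term on the right is at most $\theta$.

Let $B,B'\subset\eta'$ be distinct intersecting members of $\cM(Y)$, and
choose $A,A'\subset Y$ with $A\cup B\in\cF$ and $A'\cup B'\in\cF$. If the
intersection of these two configurations were in $\cF$, then $B\cap B'$ would
extend $Y$, contradicting the minimality of $B$ or $B'$. So they form a bad
pair in $\eta\cup\eta'$, and this pair determines $(B,B')$. Thus
$\E\Delta(Y)\le k\theta$ by Lemma~\ref{le:bad}. With Lemma~\ref{le:prune}, the
total error is at most $(k^2+3k+1)\theta$.

Finally, let $P_j$ be the probability of no exceedance among $j$ points. By
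exchangeability, $0\le P_j-P_{j'}\le k(j'-j)/j'$ for $j<j'$. Hence
$|P_n-q(n,z)|\le k\,\E\big||\eta|-n\big|/n\le k/\sqrt n$.
\end{proof}

The same comparison with members of $\cF$ in $\eta\cup\eta'$ gives a bound
that we need later:
\begin{equation}\label{eq:Lambda}
  \int\Ind\{V\text{ is closed}\}\Lambda(V)e^{-\Lambda(V)}dV
  \le\E\Lambda(Y)\le2^kM_1 .
\end{equation}

\section{Limit laws for definable kernels}\label{se:limit}

Nikitin and Simarova \cite{NS} proved a limit theorem for a class of rotation
invariant kernels on the circle, with finitely many non-degenerate maxima up
to rotation. Simarova \cite{Sim} considered beta distributed points. We
replace such hypotheses by a condition on the way in which $h$ and $\mu$ are
specified.

A set or function is \emph{definable} if it is first-order definable, with
real parameters, in $\Rae$. This is the real field together with $\exp$ and
the restrictions of real analytic functions to compact boxes. Sets definable
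in the structure $\Ran$, which omits $\exp$, are called globally subanalytic;
they include all semialgebraic sets. The structure $\Rae$ is o-minimal
\cite{DMM}. We use the standard consequences \cite{vdD}: definable functions
are piecewise $C^2$, and those of one variable are piecewise monotone and have
one-sided limits in $[-\infty,\infty]$.

We call $\mu$ definable if it is the image under a definable map of a
distribution with a definable Lebesgue density. By cell decomposition, this
covers definable densities with respect to Hausdorff measure on a definable
set. Examples are the uniform distributions on semialgebraic bodies and
surfaces, and the normal, Kotz, Student, beta and von Mises--Fisher
distributions.

Let $z^*\le\infty$ be the essential supremum of $h(\xi_1,\dots,\xi_k)$. If
there is an atom at $z^*$, then $H_n=z^*$ eventually, so we exclude this case.

\begin{theorem}\label{th:limit}
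Let $k\ge1$, let $h$ and $\mu$ be definable, and assume that
$\P\{h(\xi_1,\dots,\xi_k)=z^*\}=0$.

\textup{(a)} There are a definable function $\psi$, increasing strictly to
$z^*$ on a half-line, and a continuous non-increasing function $\varphi$ such
that
\[
  \lim_{n\to\infty}\P\{H_n\le\psi(n/s)\}=\varphi(s),\qquad s>0 .
\]
Here $cs^k\le1-\varphi(s)\le Cs$ for $s\le1$, and
$e^{-Cs^k}\le\varphi(s)\le e^{-cs}$ for $s\ge1$.

\textup{(b)} There are $a_n>0$ and $b_n$ for which $(H_n-b_n)/a_n$ has a
non-degenerate limit law if and only if the distribution of
$h(\xi_1,\dots,\xi_k)$ lies in the max-domain of attraction of an extreme
value law. If that law has index $\gamma_0$, then for some $\rho\in[1,k]$ and
$\gamma=\rho\gamma_0$,
\begin{equation}\label{eq:affine}
  \lim_{n\to\infty}\P\left\{\frac{H_n-\psi(n)}{n\psi'(n)}\le x\right\}
  =\varphi\big((1+\gamma x)^{-1/\gamma}\big),\qquad1+\gamma x>0,
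\end{equation}
where the argument of $\varphi$ is $e^{-x}$ if $\gamma=0$.
\end{theorem}

\begin{remark}
For $k=1$ we have $\varphi(s)=e^{-cs}$, and (\ref{eq:affine}) gives the three
classical types. For $k\ge2$ there are many more. Let $E\subset[0,1]^k$ be
definable, symmetric and of positive volume, and let $\xi_i=(X_i,Y_i)$ be
uniform on the unit square. Put $h=-\max_iY_i$ if $(X_1,\dots,X_k)\in E$, and
$h=-1$ otherwise. Then, up to a scaling of $s$, $\varphi(s)$ is the
probability that no $k$ points of a Poisson process of rate $s$ on $[0,1]$
form an element of $E$.
\end{remark}

\begin{remark}
Definability cannot be dropped. Let $t_j=2^{-j!}$, let $F_1(t)$ be the length
of $[0,t]\cap\bigcup_{j\ge2}[t_j,2t_j]$, and let $F_2(t)=t-F_1(t)$. Let
$\xi_i=(X_i,Y_i)$ be uniform on $(\R/\mathbb Z)\times[0,1]$. Define $h$ with
values in $[-1,0]$ by requiring, for $0<t<1$, that $h(\xi_1,\xi_2)>-t$ if and
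only if
\[
  2\operatorname{dist}(X_1,X_2)<F_1(t)\quad\text{or}\quad
  1-(1-\min\{Y_1,Y_2\})^2<F_2(t).
\]
Then $\P\{h>-t\}\sim t$ as $t\downarrow0$, so $h$ is in a max-domain of
attraction, and
\[
  \P\{H_n\le-t\}=(1-nF_1(t)/2)_+^{n-1}(1-F_2(t))^{n/2}.
\]
For $x>0$, the probability $\P\{nH_n\le-x\}$ tends to $e^{-x/2}$ along
$n=t_j^{-1/4}$, and to $e^{-(1+x)/2}$ along $n=t_j^{-1/2}$. Only the second
law has an atom. By convergence of types, no affine normalization gives a
non-degenerate limit.
\end{remark}

We would like the integral (\ref{eq:Phi}) to be definable in $(n,z)$. However,
integration does not preserve definability; the error function is a
counterexample \cite{DMM2}. The next lemma shows that it does so up to an
arbitrarily small relative error. Its proof carries Rosenlicht's asymptotic
integration in Hardy fields of finite rank \cite{Ros} over to families.

In a real closed field containing $\R$, call an element finite if its absolute
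value is bounded by an integer. Write $a\prec b$ if $a/b$ is infinitesimal,
$a\asymp b$ if $a/b$ and $b/a$ are finite, and $a\sim b$ if $a/b-1$ is
infinitesimal. We use two published results.
\begin{enumerate}
\item[(T)] Every definable function is given piecewise by finitely many terms
built from constants, field operations, restricted analytic functions, $\exp$
and $\log$ \cite[Cor.~4.7]{DMM}.
\item[(V)] Let $\bK\subset\bL$ be elementary extensions of $\Ran$, where $\bL$
is the $\Ran$-definable closure of $\bK$ and $l$ further elements. Then for
any non-zero $a_0,\dots,a_l\in\bL$ there are integers $n_i$, not all zero, and
$a\in\bK$ with $\prod a_i^{n_i}\asymp a$. This is a case of the valuation
inequality \cite[Sec.~5]{vdD2}.
\end{enumerate}

\begin{lemma}\label{le:integral}
Let $f\colon\R^m\times\R^d\to[0,\infty]$ be definable and $\varepsilon>0$.
There is a definable $F\colon\R^m\to[0,\infty]$ such that for all $x$,
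\[
  \int f(x,y)\,dy\le F(x)\le(1+\varepsilon)\int f(x,y)\,dy .
\]
\end{lemma}

\begin{proof}
By Fubini's theorem and induction we may take $d=1$. We claim that there are
finitely many definable functions $g_i(x,y)$ with the following property: for
every $x$, and all but finitely many $y$ with $0<f(x,y)<\infty$, some $i$
satisfies
\begin{equation}\label{eq:primitive}
  |\partial_yg_i(x,y)/f(x,y)-1|<\varepsilon .
\end{equation}
Given the claim, cut each line $\{x\}\times\R$ at a bounded number of
definable points. We can arrange that on each resulting interval either $f=0$,
or $f=\infty$, or a single $g_i$ is $C^1$ and satisfies (\ref{eq:primitive}).
Assign to the interval the value $0$, $\infty$, or the increment of $g_i$. The
sum of these values is definable in $x$ and lies within a factor
$1\pm\varepsilon$ of the integral. As $\varepsilon$ is arbitrary, the lemma
follows.

Suppose that the claim fails. By compactness, some elementary extension of
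$\Rae$ contains a point $(x,y)$ such that $0<f(x,y)<\infty$, no definable
function satisfies (\ref{eq:primitive}) at $(x,y)$, and $y$ is not in the
definable closure $\bK$ of $\R\cup\{x\}$. Let $\bF$ be the definable closure of
$\bK\cup\{y\}$. Its elements are the values $a(y)$ of $\bK$-definable
functions. Every $\bK$-definable property of $y$ holds on an open
$\bK$-definable interval around $y$. Hence $\partial(a(y))=a'(y)$ is a
well-defined derivation of $\bF$, which vanishes on $\bK$ and obeys the chain
rule. Write $f$ for $f(x,y)$. We obtain a contradiction by finding $g\in\bF$
with $\partial g\sim f$.

Put $a^\dagger=\partial a/a$. Call $a\ne0$ \emph{new} if $a\asymp a_0$ for no
$a_0\in\bK$. If $a\ne0$ is not new, then $a\sim a_0$ for some $a_0\in\bK$,
because $\R\subset\bK$. We first show that
\begin{equation}\label{eq:small}
  a^\dagger\ne0\quad\text{and}\quad\partial v\prec a^\dagger
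  \qquad\text{if $a$ is new and $v$ is finite.}
\end{equation}
Otherwise $|a^\dagger|\le j|\partial v|$ and $|v|\le j$ for some integer $j$.
These inequalities hold on a $\bK$-definable interval around $y$ on which $a$
and $v$ are $C^1$, $a$ has no zero and $v$ is monotone. On this interval
$\log|a|$ varies by at most $2j^2$. It contains a point $y_0\in\bK$, and so
$a\asymp a(y_0)\in\bK$, a contradiction.

By (T), $f$ is the value of a term. Let $t_1=y,t_2,\dots,t_l$ be the values of
its subterms, each listed after its own subterms. Let $\bL_j$ be the
$\Ran$-definable closure of $\bK\cup\{t_1,\dots,t_j\}$, with $\bL_0=\bK$. Each
$\bL_j$ is closed under $\partial$, by induction on $j$. Indeed, if
$t_j\notin\bL_{j-1}$, then $t_j$ is $y$ or the exponential or logarithm of an
element of $\bL_{j-1}$, so that $\partial t_j\in\bL_j$. The $t_i\notin\bL_{i-1}$
with $i\le j$ are independent over $\bK$ and generate $\bL_j$. Every element of
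$\bL_j$ is therefore the value at these $t_i$ of a function that is
$\Ran$-definable over $\bK$ and $C^1$ near that point, and the chain rule
applies. Put $\bL=\bL_l$.

The elements $a^\dagger$, for new $a\in\bL$, fall into finitely many classes
under $\asymp$. For suppose that $a_0^\dagger,\dots,a_l^\dagger$ lie in
different classes. By (V), $\prod a_i^{n_i}=av$ with $a\in\bK$ and $v\asymp1$.
Then $\sum n_ia_i^\dagger=\partial v/v$. The left side is $\asymp a_i^\dagger$
for some $i$, which contradicts (\ref{eq:small}).

If $\bL$ has no new element, then $f\sim a\in\bK$ and we take $g=ay$.
Otherwise choose a new $e\in\bL$ with $e^\dagger$ in the smallest class, and
put $w=f/e^\dagger\in\bL$. If $w\sim a\in\bK$, take $g=a\log|e|$. If $w$ is
new, then $v=e^\dagger/w^\dagger$ is finite by the choice of $e$. We take
$g=wv$ and obtain from (\ref{eq:small})
\[
  \partial g=we^\dagger+w\,\partial v=f\,(1+\partial v/e^\dagger)\sim f .
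  \qedhere
\]
\end{proof}

\begin{lemma}\label{le:tame}
Let $h$ and $\mu$ be definable. For every $\varepsilon>0$ there is a definable
function $q_\varepsilon$ with $|q(n,z)-q_\varepsilon(n,z)|\le\varepsilon$ for
all $n>0$ and $z$.
\end{lemma}

\begin{proof}
After composing $h$ with a definable map, we may assume that $\mu$ has a
definable Lebesgue density. Fix $\theta$ and carry out the construction of
Section~\ref{se:clusters} for all $(n,z)$ at once. If a system is definable
jointly in its points and in $(n,z)$, its degree is a finite sum of integrals
as in Lemma~\ref{le:integral}. So $\deg^*$ can be chosen definable, and we make
it symmetric by minimizing over the orderings of its arguments. By induction,
all $\cE_r$ and $\cF_r$ are definable, and so is $\cM(V)$ for $|V|\le J$.

Replace $\Lambda$ in (\ref{eq:Phi}) by a definable function between $\Lambda$
and $(1+\varepsilon')\Lambda$. By (\ref{eq:Lambda}), this changes $\Phi$ by at
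most $2^kM_1\varepsilon'$. The integrand is now definable and $J$ is fixed, so
Lemma~\ref{le:integral} approximates the integral within $\varepsilon'$ by a
definable function. By Theorem~\ref{th:clusters}, the total error is at most
$(k+2)^2\theta+(2^kM_1+1)\varepsilon'$. Choose first $\theta$ and then
$\varepsilon'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
(a) Let $z<z^*$ and $p(z)=\P\{h(\xi_1,\dots,\xi_k)>z\}$. Thinning and
superposition of Poisson processes give, for $0<s\le1$,
\begin{equation}\label{eq:thin}
  1-q(sn,z)\ge s^k(1-q(n,z)),\qquad q(n+n',z)\le q(n,z)q(n',z).
\end{equation}
The function $q(\cdot,z)$ decreases continuously from $1$ to $0$. Hence
\[
  N(z)=\inf\{n>0:q_{1/8}(n,z)\le1/2\}
\]
is positive, finite and definable, and $3/8\le q(N(z),z)\le5/8$. Since
$1-q(n,z)\le n^kp(z)/k!$ and $q(1,z)\le1-p(z)/(e\,k!)$, it follows with
(\ref{eq:thin}) that
\begin{equation}\label{eq:N}
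  c\,p(z)^{-1/k}\le N(z)\le C\,p(z)^{-1}.
\end{equation}
As $z\uparrow z^*$ we have $p(z)\to0$, so $N(z)\to\infty$. Near $z^*$ the
function $N$ is therefore $C^2$ with $N'>0$. Let $\psi$ be its inverse.

Fix $s>0$. The definable function $z\mapsto q_\varepsilon(sN(z),z)$ has a
limit at $z^*$ for every $\varepsilon$. Consequently
\[
  \varphi(s)=\lim_{z\uparrow z^*}q(sN(z),z)
\]
exists. Taking $z=\psi(n/s)$ and using the second part of
Theorem~\ref{th:clusters}, we get $\P\{H_n\le\psi(n/s)\}\to\varphi(s)$.

The inequalities (\ref{eq:thin}) pass to $\varphi$, and
$3/8\le\varphi(1)\le5/8$. The first one shows that $\varphi$ is continuous and
that $1-\varphi(s)\ge3s^k/8$ for $s\le1$. The second gives
$\varphi(s)\ge(3/8)^{2s}$ for $s\le1$ and $\varphi(s)\le(5/8)^{s/2}$ for
$s\ge1$. For the remaining bound, construct $\cE_0$ at $n=N(z)$ with
$k(k+1)\theta<3/8$. By Lemma~\ref{le:prune}, the empty configuration is not
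heavy, so $m(\cE_0)\le2K_0$. Every exceedance contains a member of $\cE_0$, and
multiplying the intensity by $s\ge1$ multiplies masses by at most $s^k$. Hence
Lemma~\ref{le:janson} yields $\varphi(s)\ge\exp\{-2K_0s^k\}$.

(b) By definability, the limit
\[
  \gamma=1+\lim_{t\to\infty}t\psi''(t)/\psi'(t)\in[-\infty,\infty]
\]
exists. If it is finite, then, as in the von Mises criterion
\cite[Ch.~1]{dHF},
\[
  \frac{\psi(ny)-\psi(n)}{n\psi'(n)}=\int_1^y\frac{\psi'(nv)}{\psi'(n)}\,dv
  \to\int_1^yv^{\gamma-1}dv ,
\]
and (a) gives (\ref{eq:affine}).

Conversely, suppose that $(H_n-b_n)/a_n$ has a non-degenerate limit $G$, and
put $x_n(y)=(\psi(ny)-b_n)/a_n$. Since $0<\varphi<1$, tightness forces $x_n(y)$
to be bounded for each $y>0$. Choose continuity points $x_1<x_2$ of $G$ with
$0<G(x_1)\le G(x_2)<1$, and $y_1<y_2$ with $\varphi(1/y_1)<G(x_1)$ and
$\varphi(1/y_2)>G(x_2)$. Then $x_n(y_2)-x_n(y_1)\ge x_2-x_1$ for large $n$. So
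both ratios
\[
  \frac{\psi(2ny_2)-\psi(ny_2)}{\psi(ny_2)-\psi(ny_1)},\qquad
  \frac{\psi(ny_1)-\psi(ny_1/2)}{\psi(ny_2)-\psi(ny_1)}
\]
are bounded. The first tends to infinity if $\gamma=\infty$, and the second if
$\gamma=-\infty$. Thus an affine normalization exists exactly if $\gamma$ is
finite.

Put $L(z)=\log z$ if $z^*=\infty$, and $L(z)=\log(z^*-z)$ otherwise. In the
latter case $t\psi'(t)\to0$, because the limit exists and $\psi$ is bounded.
Two applications of l'H\^opital's rule give
\begin{equation}\label{eq:gamma}
  \gamma=\lim_{z\uparrow z^*}L(z)/\log N(z).
\end{equation}
Now regard $h$ as a kernel of degree one on $(\mathcal S^k,\mu^k)$, and let
$N_0$, $\varphi_0$, $\gamma_0$ be the corresponding quantities. Here
$\varphi_0(s)=e^{-cs}$. By what we have proved, $h(\xi_1,\dots,\xi_k)$ lies in
a max-domain of attraction exactly if $\gamma_0$ is finite, and $\gamma_0$ is
then its index. The limit $\rho$ of $\log N_0/\log N$ exists by definability
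and lies in $[1,k]$ by (\ref{eq:N}). By (\ref{eq:gamma}),
$\gamma=\rho\gamma_0$.
\end{proof}

\section{Largest interpoint distance and perimeter}\label{se:geometry}

Limit laws for the diameter of a sample from a bounded set are known for
balls \cite{LM,MM}, for certain planar sets \cite{ANR}, and for smooth bodies
with a unique diameter and a non-degeneracy condition on the curvatures at its
endpoints \cite{Sch}. Henze and Jammalamadaka \cite{HJ} recently treated
uniform points in ellipsoids with several major axes, and asked for limit laws
for other densities and for more general bodies. The following result settles
the existence of such laws in the subanalytic category. We call $\mu$ globally
subanalytic if the density and the map that define it are.

\begin{theorem}\label{th:sub}
Let $h$ be bounded, let $h$ and $\mu$ be globally subanalytic, and assume that
there is no atom at $z^*$. Then $p(z^*-t)\sim ct^\sigma|\log t|^j$ as
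$t\downarrow0$, for some $\sigma>0$ and an integer $j\ge0$. There are
$\beta\in[\sigma/k,\sigma]$ and a sequence $t_n$, regularly varying with index
$-1/\beta$, such that
\[
  \lim_{n\to\infty}\P\{z^*-H_n\le t\,t_n\}=1-\varphi(t^\beta),\qquad t>0,
\]
with $\varphi$ as in Theorem~\ref{th:limit}.
\end{theorem}

\begin{remark}
For $h(x,y)=\|x-y\|$ there is no atom if $\mu$ has a Lebesgue density. So the
theorem applies to the diameter of uniform points in every bounded
semialgebraic set of positive volume, and in every compact body with real
analytic boundary. The body need not be convex, and its diametral pairs may
form any set. The same holds for the $k$-extent and for the largest volume of
a simplex spanned by the sample.
\end{remark}

\begin{remark}
Consider the sum of the $y$-th powers of the side lengths of the convex
$k$-gon spanned by uniform points on a circle. For $y>1$ and large $k$, it is
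maximal for polygons with coinciding vertices, and the limit law is left open
in \cite{NS}. The kernel is analytic and non-constant on each component of the
set of $k$-tuples of distinct points, so it has no atoms. For rational $y$ it
is semialgebraic. Theorem~\ref{th:sub} therefore shows that a limit law
exists, although it does not evaluate $\beta$ and $\varphi$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:sub}]
The number $p(z)$ is the volume of a fibre of a globally subanalytic family.
By \cite{CLR}, such a volume is a polynomial in globally subanalytic functions
of the parameter and their logarithms. Puiseux expansion gives the stated
asymptotics, and $\sigma>0$ because $p(z)\to0$. By (\ref{eq:N}) and
(\ref{eq:gamma}), $\gamma=-1/\beta$ with $\beta\in[\sigma/k,\sigma]$. The
function $z^*-\psi$ is regularly varying with index $\gamma$. Put
$t_n=z^*-\psi(n)$ and apply Theorem~\ref{th:limit}(a).
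\end{proof}

Finally, Corollary~\ref{co:iff} shows that the exponent found in
\cite[Th.~3.1]{LM} is the exact one for the Poisson approximation in the ball.

\begin{theorem}\label{th:ball}
Let $\xi_1$ be spherically symmetric in the unit ball of $\R^d$, $d\ge2$, and
let $F(s)=\P\{1-\|\xi_1\|\le s\}\sim as^\alpha$ as $s\downarrow0$, with
$a,\alpha>0$. Let $H_n$ be the largest interpoint distance and
$z_n=2-tn^{-4/(d-1+4\alpha)}$, where $t>0$. Then, for large $n$,
\[
  c\,n^{-\frac{d-1}{d-1+4\alpha}}\le\P\{H_n\le z_n\}-e^{-\lambda_n}
  \le C\,n^{-\frac{d-1}{d-1+4\alpha}} .
\]
\end{theorem}

\begin{proof}
Put $s=2-z_n$ and $r_n=ns^{(d-1)/2+\alpha}$. This is a constant multiple of
the stated power of $n$, so $r_n\to0$ and $nr_n\to\infty$. By
\cite[Lemma~3.2]{LM}, $p\sim cs^{(d-1)/2+2\alpha}$, and $\lambda_n$ has a
positive finite limit. If $\|x-y\|>2-s$, then both norms exceed $1-s$ and
$\|x+y\|^2\le4s$. Hence $p_1(x)\le Cs^{(d-1)/2}F(s)$, and $p_1(x)=0$ unless
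$\|x\|>1-s$. The first fact gives $D\le Cr_n\le1$, so $\delta_n\le Cr_n$. The
second and the Cauchy--Schwarz inequality give
\[
  \delta_n=2(n-2)\,\E p_1(\xi_1)^2/p\ge2(n-2)\,p/F(s)\ge cr_n .
\]
Now apply Corollary~\ref{co:iff}.
\end{proof}

\end{document}
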